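# Gravitational critical exponents beyond the leading order in 1/N

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gravity coupled to $N$ matter fields has a fixed point at $N=\infty$, with canonical critical exponents. I compute the first correction, due to graviton loops, in closed form for $2<d<4$. The result involves no truncation and is independent of the gauge, the parametrization and the regulator. It covers Newton's constant, scalar potentials, nonminimal couplings and Yukawa couplings. For $N$ scalars in three dimensions, $1/\nu=1+320/(3\pi^2N)$, $\eta=-128/(\pi^2N)$, and the $O(N)$ invariant critical surface is six dimensional. In four dimensions the same calculation gives the running of these couplings in quadratic gravity at order $1/N$, to all orders in the loop expansion. The one loop terms agree with known results.

## 1. Motivations

Our confidence in the Wilson–Fisher fixed point comes from the agreement of independent methods. Its exponents can be computed near four dimensions, for a large number of components, or by nonperturbative approximations. The first two methods have a small parameter and provide a standard against which the third can be judged.

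For gravity this comparison is much less developed. Percacci's lectures [1] collect the evidence for a fixed point with a finite dimensional critical surface. Among the calculations reviewed there, the large $N$ expansion [2–4] stands out because it treats all terms of the derivative expansion at once. It does so by discarding graviton loops. The resulting fixed point values depend on the cutoff, and the exponents are just the canonical dimensions. In particular, one cannot tell whether a classically marginal matter coupling is a free parameter or a prediction.

Since then the functional renormalization group has been applied to very large truncations [5], also with many matter fields [6], and gauge independence has been achieved in some approximations [7]. These calculations are not controlled by a small parameter. The expansion around two dimensions is controlled, and has been carried to two loops [8]. The status of the $1/N$ expansion is reviewed in [9]. The closest earlier work is that of Kugo and of Mizoguchi and Yamamoto [10], who obtained the induced propagator and the power counting in $d=3$, and that of Giombi et al. [11], who computed the graviton loop contribution to the sphere free energy for Weyl invariant matter. To my knowledge the $1/N$ corrections to the exponents have not been computed before. In four dimensions the relevant comparison is with the one loop beta functions of quadratic gravity [12,13].

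Here I will put the graviton loops back. The main simplification is that the exponent of Newton's constant can be read from the mean curvature of a sphere of fixed volume. This requires only the quadratic part of the induced action, and no three or four graviton vertices. The exponents are given in (18), (19), (20) and (21), and their four dimensional counterparts in (26) and (29).

These are results of perturbation theory in $1/N$. I use the renormalization group and continuation in $d$ in the customary way, and make no claim about convergence in $1/N$.

## 2. The fixed point at large N

Consider the Euclidean action

$$S_*=\int d^dx\sqrt g\left[\frac12\sum_{i=1}^{n_S}g^{\mu\nu}\partial_\mu\phi^i\partial_\nu\phi^i+\sum_{j=1}^{n_D}\bar\psi_j\gamma^\mu\nabla_\mu\psi_j\right].\tag{1}$$

The number $n_S$ is of order $N$, and $n_D$ is at most of that order. The spinors have $n_\gamma$ components. Let $W[g]$ be the action obtained by integrating out the matter fields, omitting the constant scalar modes. Until Section 5 I assume $2<d<4$.

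At leading order a gravitational coupling with $n$ derivatives, in units of the infrared cutoff, obeys $\partial_t\tilde g=(n-d)\tilde g+\text{const}$ [1,4]. Following the constant solution down to zero cutoff leaves $W$, with its power divergences removed. The fixed point theory is therefore defined by integrating over metrics with weight $e^{-W}$.

Each graviton propagator costs a factor $1/N$. We will see that it falls like $p^{-d}$, while the vertices of $W$ grow like $p^d$. Divergences thus have dimension at most $d$, as noted in [10] for $d=3$. The symmetries of (1) include flavour rotations, shifts of the scalars, parity, and the discrete symmetry that forbids a fermion mass. They allow only the kinetic terms and

$$V=\int d^dx\sqrt g,\qquad \mathcal R=\int d^dx\sqrt g\,R.\tag{2}$$

The former are absorbed in the normalization of the fields. The coefficients of $V$ and $\mathcal R$ are tuned to their critical values. No dimensionless coupling is left to run, so graviton loops preserve the fixed point and only change its exponents.

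The exponents have to be defined with care. The action (1) is invariant under a constant rescaling $g\to\Omega^2g$ accompanied by rescalings of the matter fields, so only ratios of exponents have a meaning. As in two dimensional gravity [14], I use the volume as a ruler and assign it the exponent $d$.

Let $r$ be the size of the system, $\mu$ the ultraviolet cutoff and $L=\log\mu r$. Consider an integrated operator that scales like $\Omega^w$ at fixed matter fields. Suppose that a graviton loop multiplies it by $1+cL$, and multiplies $V$ by $1+c_VL$. The renormalization group exponentiates the logarithms, so the operator scales like $V^{(w+\delta)/d}$, with

$$\delta=c-\frac wd\,c_V.\tag{3}$$

A change of gauge or parametrization alters one loop divergences by a local field redefinition [15]. By dimensional analysis, its logarithmic part is a constant rescaling of $g$, $\phi$ and $\psi$. The rescaling of $g$ cancels in (3). The others cancel when the matter fields are normalized by their kinetic terms.

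I denote by $\vartheta[\mathcal O]$ the resulting exponent of the coupling of $\mathcal O$, positive for relevant couplings, and write $1/\nu=\vartheta[R]=d-2+\gamma$.

## 3. The induced propagator

### 3.1 Flat space

Up to diffeomorphisms we can write $g=e^{2\sigma}e^h$, with $h$ transverse and traceless. The quadratic part of $W$ is

$$W^{(2)}=\int\left(h_{\mu\nu}\,k_2\,h^{\mu\nu}+\sigma\,k_0\,\sigma\right).\tag{4}$$

It will be useful to give the scalars a mass $m$ for a moment. The vertex $-\frac12h^{\mu\nu}\partial_\mu\phi\partial_\nu\phi$ gives, for each scalar and up to a momentum independent term,

$$k_2=-\frac{\Gamma(-d/2)}{8(4\pi)^{d/2}}\int_0^1dt\,\left[m^2+t(1-t)p^2\right]^{d/2}\;\propto\;p^d\left[1+2(d+1)\frac{m^2}{p^2}+\dots\right].\tag{5}$$

A massless Dirac field is Weyl invariant and does not contribute to $k_0$. Its stress tensor correlator is $(d-1)n_\gamma/2$ times that of a conformal scalar [16]. The effective number of fields in $k_2$ is therefore

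$$N_2=n_S+\tfrac12(d-1)\,n_\gamma n_D.$$

The conformal mode couples through $\frac12(d-2)\sigma(\partial\phi)^2$. The massless propagator $G$ is harmonic in each argument at separated points, so $(\nabla_\mu\nabla'_\nu G)^2=\frac14\nabla^2\nabla'^2G^2$, and the bubble is

$$-\frac{n_S(d-2)^2}{16}\iint\nabla^2\sigma\;G^2\;\nabla'^2\sigma'.\tag{6}$$

The Fourier transform of $G^2$ is $(4\pi)^{-d/2}\Gamma(2-\frac d2)B(\frac d2-1,\frac d2-1)\,p^{d-4}$. Define

$$\omega=(4\pi)^{d/2}\Gamma(d/2),\qquad A=\frac{\Gamma(d-2)}{\Gamma(\frac d2)\,\Gamma(2-\frac d2)\,\Gamma(\frac d2-1)^2}.$$

Setting $m=0$ we find $k_s=-\kappa_sp^d$, with

$$\kappa_2=\frac{N_2}{32(d^2-1)\,\omega A},\qquad \kappa_0=\frac{n_S(d-2)^2}{16\,\omega A}.\tag{7}$$

For one scalar in $d=3$ these are $1/2048$ and $1/128$, in agreement with [10]. Both kernels are negative, so the Gaussian integrals are defined by rotating the contour. The propagators are $1/(2k_s)$ in any case.

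There are $n_2=(d+1)(d-2)/2$ transverse traceless polarizations, and $\int d^dp\,(2\pi)^{-d}p^{-d}=2L/\omega$. Hence at coincident points $\langle h_{\mu\nu}h^{\mu\nu}\rangle=-a_2L$ and $\langle\sigma^2\rangle=-a_0L$, where

$$a_2=\frac{n_2}{\omega\kappa_2}=\frac{16(d+1)^2(d-1)(d-2)A}{N_2},\qquad a_0=\frac1{\omega\kappa_0}=\frac{16A}{(d-2)^2n_S}.\tag{8}$$

### 3.2 The sphere

On the unit sphere the modes of $h$ and $\sigma$ are labelled by an integer $l$. Put

$$\lambda=l(l+d-1),\qquad x=l+\tfrac12(d-1).$$

The eigenvalues of $-\nabla^2$ are $\lambda$ on scalars and $\lambda-2$ on transverse traceless tensors. The multiplicities are [17]

$$D_0=\frac{2x}{\Gamma(d)}\frac{\Gamma(l+d-1)}{\Gamma(l+1)},\qquad D_2=n_2\,\frac{2x}{\Gamma(d)}\,(\lambda-d)\,\frac{\Gamma(l+d-2)}{\Gamma(l+2)}.\tag{9}$$

We need the eigenvalues $k_s(l)$ through relative order $x^{-2}$. They are determined by the short distance singularities of the bubbles, since a term of order $\rho^{-d-\alpha}$ in the chordal distance $\rho$ contributes at order $x^\alpha$. (Hessians of determinants were analysed in this way by Okikiolu [18].)

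Split the scalar propagator as $G=G_s+G_r$. Here $G_s$ is $\rho^{2-d}$ times a power series in $\rho^2$, fixed by the local field equation, and $G_r$ is smooth. The omission of the constant mode affects only $G_r$. Each propagator in the bubble carries two derivatives. The $G_sG_s$ term starts at $\rho^{-2d}$ and proceeds in steps of $\rho^2$, while the $G_sG_r$ term is $O(\rho^{-d})$. The latter contributes at order $x^0$, and so do the seagull terms and the volume constraint used below. All of these are of relative order $x^{-d}$ and can be dropped, because $d>2$.

**Spin two.** I use the following theorem of Møller and Ørsted [19]. If a functional of the metric is invariant under diffeomorphisms, including reflections, and under Weyl transformations, then its Hessian at the round sphere acts on transverse traceless harmonics as a constant times $\Gamma(l+d)/\Gamma(l)$.

This applies to the Dirac fields and to conformally coupled scalars in every odd dimension. The relative coefficients in the short distance expansion are rational in $d$, so this fixes them for all $d$. The overall constant is fixed by the flat limit.

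A minimally coupled scalar has the same linear vertex with $h$ as a conformal one, since $\delta R=0$ for these modes. Its field equation differs by a mass shift $\delta m^2=-d(d-2)/4$. At relative order $\rho^2$ this shift enters $G_s$ linearly, with its flat space coefficient, since products of $\delta m^2$ with the curvature first appear at order $\rho^4$. Its effect can therefore be read from (5):

$$k_2(l)=-\kappa_2\frac{\Gamma(l+d)}{\Gamma(l)}\left[1-\frac{b_2}{x^2}+O(x^{-d})\right],\qquad b_2=\frac{n_S}{N_2}\,\frac{d(d+1)(d-2)}2.\tag{10}$$

**Spin zero.** Equation (6) holds on the sphere with $G$ replaced by $G_s$. From

$$\nabla^2\rho^{-2\Delta}=2\Delta(2\Delta+2-d)\rho^{-2\Delta-2}+\Delta(d-1-\Delta)\rho^{-2\Delta}$$

and $\nabla^2G_s=0$ we obtain

$$G_s^2\propto\rho^{-2(d-2)}+\frac{d(d-2)}{4(d-4)}\,\rho^{-2(d-3)}+\dots\tag{11}$$

The kernel $\rho^{-2\Delta}$ has eigenvalues [20]

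$$\pi^{d/2}\,2^{d-2\Delta}\,\frac{\Gamma(\frac d2-\Delta)}{\Gamma(\Delta)}\,\frac{\Gamma(l+\Delta)}{\Gamma(l+d-\Delta)}.$$

At large $l$ the ratio of the eigenvalue for $\Delta=d-3$ to that for $\Delta=d-2$ is $-2(d-3)(d-4)/x^2$. Thus

$$k_0(l)=-\kappa_0\lambda^2\,\frac{\Gamma(l+d-2)}{\Gamma(l+2)}\left[1-\frac{b_0}{x^2}+O(x^{-d})\right],\qquad b_0=\frac{d(d-2)(d-3)}2.\tag{12}$$

## 4. Critical exponents

### 4.1 Newton's constant

Let us compute the expectation value of $\mathcal R$ among metrics on $S^d$ of fixed volume. It must scale like $V^{1/(\nu d)}$, apart from a term proportional to $V$.

By symmetry, the round metric is a stationary point of both $W$ and $\mathcal R$ at fixed volume. Their Hessians are therefore independent of the parametrization and vanish on gauge modes. The mode $l=0$ of $\sigma$ is fixed by the volume, and the modes $l=1$ are diffeomorphisms. Only $l\ge2$ remains.

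The second order term of $\mathcal R$ at fixed volume is [21]

$$\mathcal R^{(2)}=-\frac14\int h_{\mu\nu}(-\nabla^2+2)h^{\mu\nu}+(d-1)(d-2)\int\sigma(-\nabla^2-d)\sigma.\tag{13}$$

There is no first order term. Tadpoles from cubic vertices, ghosts or the measure have nothing to attach to, and contribute only at order $1/N^2$. The whole correction of order $1/N$ is the Gaussian average of (13):

$$\langle\mathcal R\rangle-\bar{\mathcal R}=\sum_{l\ge2}\left[-\frac{\lambda D_2}{8k_2}+\frac{(d-1)(d-2)(\lambda-d)D_0}{2k_0}\right],\tag{14}$$

where $\bar{\mathcal R}=d(d-1)\,\omega/\Gamma(d)$ is the value on the unit sphere.

Insert (9), (10) and (12), and use $(l+1)(l+d-2)=\lambda+d-2$. The gamma functions cancel and we are left with

$$\frac{\langle\mathcal R\rangle}{\bar{\mathcal R}}=1+\frac{a_2}{4d(d-1)}\sum_lt_2(l)-\frac{(d-2)a_0}{d}\sum_lt_0(l),\tag{15}$$

where

$$t_2=x\,\frac{\lambda-d}{\lambda+d-2}\left[1+\frac{b_2}{x^2}+\dots\right]=x+\frac{b_2-2d+2}{x}+O(x^{1-d}),\tag{16}$$

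$$t_0=x\,\frac{(\lambda-d)(\lambda+d-2)}{\lambda^2}\left[1+\frac{b_0}{x^2}+\dots\right]=x+\frac{b_0-2}{x}+O(x^{1-d}).\tag{17}$$

On a sphere of radius $r$ the sums are cut off smoothly at $x\sim\mu r$. The terms linear in $x$ give $(\mu r)^2\bar{\mathcal R}\propto\mu^2V$, which is the nonuniversal mixing with the volume. The remainders converge. The terms in $1/x$ give $L$, with a coefficient that depends neither on the shape of the cutoff nor on the treatment of the lowest modes.

Since $r$ is defined by the true volume, $c_V=0$ in (3). We conclude that $1/\nu=d-2+\gamma$, with

$$\boxed{\;\gamma=\frac{b_2-2d+2}{4d(d-1)}\,a_2-\frac{(d-2)(b_0-2)}{d}\,a_0+O(1/N^2).\;}\tag{18}$$

For $N$ scalars and no fermions this reads

$$\gamma=\frac{2A}{dN}\left[(d+1)^2(d-2)(d^3-d^2-6d+4)-\frac{4(d^3-5d^2+6d-4)}{d-2}\right].$$

As $d\to2$ the kernel $\kappa_0$ vanishes and $\gamma\to4/n_S$. The correction is then small compared with the leading term only if $N(d-2)\gg1$. For this reason (18) cannot be compared term by term with the $2+\epsilon$ expansion at fixed $N$.

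### 4.2 Matter couplings

The remaining exponents can be found in flat space with the background field method. Since $\sqrt g=e^{d\sigma}$, we have $c_VL=\frac12d^2\langle\sigma^2\rangle$.

Give one scalar a constant gradient $q_\mu$ and expand

$$\tfrac12e^{(d-2)\sigma}(e^{-h})^{\mu\nu}(q_\mu+\partial_\mu\phi)(q_\nu+\partial_\nu\phi).$$

The seagull terms multiply $\frac12q^2$ by $1+\frac12(d-2)^2\langle\sigma^2\rangle+\frac1{2d}\langle h^2\rangle$. The mixed vertex $h^{\mu\nu}q_\mu\partial_\nu\phi$ vanishes by transversality. The mixed vertex $(d-2)\sigma\,q\cdot\partial\phi$, taken twice, adds $-\frac1d(d-2)^2\langle\sigma^2\rangle$ to this factor. Applying (3) with $w=d-2$, the scalar has dimension $\Delta_\phi=(d-2+\eta)/2$, where

$$\boxed{\;\eta=-\frac{a_2}{2d}+\frac{2(d-1)(d-2)}{d}\,a_0.\;}\tag{19}$$

For a fermion, set $\chi=e^{(d-1)\sigma/2}\psi$. Then $\sigma$ drops out of the kinetic term, and the mass operator becomes $e^\sigma\bar\chi\chi$. The latter has $w=1$ and $cL=\frac12\langle\sigma^2\rangle$.

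The inverse vierbein $e^{-h/2}$ multiplies the kinetic term by $1+\frac1{8d}\langle h^2\rangle$. The spin connection enters only through its totally antisymmetric part, which is quadratic in $h$ and averages to zero. By transversality, each linear vertex is proportional to the external momentum, so the exchange diagram has no ultraviolet divergence. Dividing the mass operator by the kinetic term gives $\vartheta[\bar\psi\psi]=1+\gamma_m$, with

$$\boxed{\;\gamma_m=\frac{a_2}{8d}+\frac{d-1}{2}\,a_0.\;}\tag{20}$$

Now perturb the action by $\int\sqrt g\,f(\phi)\mathcal O$, where $\mathcal O$ is $1$, $R$ or $\bar\psi\psi$ and $f$ is a polynomial. Expand around a constant $\bar\phi$, on which $S_*$ does not depend. The term $f(\bar\phi)\mathcal O$ is renormalized exactly like $\mathcal O$. All other terms contain derivatives of $f$, so they feed only operators with fewer undifferentiated scalars.

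The stability matrix is therefore triangular, as had been observed in truncations [22]. Its diagonal entries are

$$\vartheta[\phi^n]=d-n\Delta_\phi,\qquad \vartheta[\phi^nR]=\frac1\nu-n\Delta_\phi,\qquad \vartheta[\phi^n\bar\psi\psi]=1+\gamma_m-n\Delta_\phi.\tag{21}$$

Two checks are available in every dimension.

The first concerns gauge independence. The scalar fluctuation $2\sigma\delta_{\mu\nu}$ is gauge equivalent to the traceless one $2\sigma(\delta_{\mu\nu}-d\,p_\mu p_\nu/p^2)$. In that gauge $c_V=0$, the seagull gives $2(d-1)\langle\sigma^2\rangle$, and the exchange gives $-\frac4d(d-1)^2\langle\sigma^2\rangle$. Their sum reproduces the second term of (19).

The second concerns the sum on the sphere. If the matter in $W$ is Weyl invariant, only the spin two loop is present and $b_2=0$. The terms $(\partial\phi)^2$ and $\phi^2R$ of a conformally coupled probe must then be renormalized by the same factor. Indeed, the first terms of (18) and (19) both become $-a_2/2d$, although they were obtained by quite different calculations.

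### 4.3 The critical surface in three dimensions

For $d=3$ we have $A=2/\pi^2$, $b_2=6n_S/N_2$ and $b_0=0$, so

$$\frac1\nu=1+\frac1{\pi^2}\left(\frac{256\,n_S}{N_2^2}-\frac{512}{3N_2}+\frac{64}{3n_S}\right),\qquad \eta=\frac{128}{3\pi^2}\left(\frac1{n_S}-\frac4{N_2}\right).\tag{22}$$

A Maxwell field in three dimensions is dual to a minimally coupled scalar, so Maxwell fields can be included by adding their number to $n_S$.

Consider $N$ scalars alone, and allow all local perturbations invariant under $O(N)$ and parity. Apart from the redundant kinetic term, there are six operators of dimension at most three. Their exponents are listed in Table I.

| Operator | $1$ | $\phi^2$ | $(\phi^2)^2$ | $R$ | $(\phi^2)^3$ | $\phi^2R$ |
|---|---|---|---|---|---|---|
| $\vartheta$ at $N=\infty$ | 3 | 2 | 1 | 1 | 0 | 0 |
| Coefficient of $1/(\pi^2N)$ | 0 | 128 | 256 | 320/3 | 384 | 704/3 |

*Table I. Critical exponents for gravity with $N$ scalars in $d=3$.*

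Every other operator has $\vartheta\le-1$ at $N=\infty$, and so stays irrelevant order by order in $1/N$. The two marginal couplings, about which the leading order says nothing, both become relevant. The critical surface is therefore six dimensional, with one parameter setting the overall scale. If the shift symmetry is imposed, it is two dimensional.

In particular, gravity drives the sextic coupling to zero in the ultraviolet. This is a controlled example of the behaviour conjectured by Fradkin and Tseytlin and discussed in [1].

## 5. Four dimensions

### 5.1 Beta functions to all loops

In $d=4-\epsilon$ the kernels (7) have poles, and we must add to the action

$$\int d^dx\sqrt g\,\left(u_2C^2+u_0R^2+u_EE\right),\qquad u_2=\frac1{2f_2^2},\quad u_0=-\frac1{6f_0^2}.\tag{23}$$

Here $C$ is the $d$ dimensional Weyl tensor and $E$ is the Gauss–Bonnet term. I take $n_\gamma=4$ and all $u_i$ of order $N$, so that every power of $Nf_s^2$ is retained.

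At leading order the bare couplings are $u_i^B=\mu^{-\epsilon}(u_i+\beta_i/\epsilon)$, where $\mu$ is now the renormalization scale and the matter coefficients are [1]

$$(\beta_2,\beta_0,\beta_E)=\frac1{(4\pi)^2}\left(\frac{n_S+6n_D}{120},\ \frac{n_S}{72},\ -\frac{n_S+11n_D}{360}\right).$$

The flow is generated by $\mathcal D=\sum_i(\epsilon u_i+\beta_i)\,\partial/\partial u_i$. At its zero all $u_i^B$ vanish and we recover the fixed point of Section 2. Thus that fixed point merges with the asymptotically free one as $d\to4$.

I use minimal subtraction, and normalize the metric so that $V$ has no multiplicative renormalization. Each correction computed in Section 4 is a sum of a spin two part and a spin zero part, of the form

$$I=\int_{1/r}^\infty\frac{dp}p\,F(\epsilon,u^Bp^\epsilon).\tag{24}$$

For $u^B=0$, the function $F$ is the corresponding term of (18), (19) or (20).

The theory is renormalizable [23]. Order by order in $1/u$, the integral $I$ is therefore the sum of a function $J$ regular at $\epsilon=0$ and of poles independent of $r$. The anomalous dimension $\gamma_{\rm MS}(u)$ is $-\mathcal D$ applied to the poles, and is independent of $\epsilon$. Since $I$ does not depend on $\mu$ at fixed $u^B$, differentiating with respect to $r$ and setting $\mu r=1$ gives

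$$F(\epsilon,u+\beta/\epsilon)=\gamma_{\rm MS}(u)-\mathcal DJ.\tag{25}$$

For $\eta$ and $\gamma_m$, the spin $s$ part depends only on $u_s$. Substituting $\epsilon=-\beta_s/u_s$ removes both $\mathcal DJ$ and $u_s^B$. This is the familiar critical point method [24]. Denoting the terms proportional to $a_s$ by a superscript $(s)$, we obtain

$$\eta_{\rm MS}=\sum_{s=0,2}\eta^{(s)}(d_s),\qquad \gamma_{m,\rm MS}=\sum_{s=0,2}\gamma_m^{(s)}(d_s),\qquad d_s=4+\frac{\beta_s}{u_s}.\tag{26}$$

All the dependence on $d$, including that in $N_2$, is evaluated at $d_s$.

Newton's constant requires one more step, because the curvature terms in the kernels involve the other couplings. At fixed volume, the second order term of $\int\sqrt g\,R^2$ is $2d(d-1)\mathcal R^{(2)}+\int(\delta R)^2$, with $\delta R=2(d-1)(\lambda-d)\sigma$. That of $\int\sqrt g\,E$ is $2(d-3)(d-4)\mathcal R^{(2)}$, since the linearized Gauss–Bonnet equations on the sphere are this multiple of the Einstein ones. The Weyl term affects only $h$. Hence (23) adds to the kernels

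$$\begin{aligned}\delta k_2&=\frac{d-3}{d-2}\,u_2^B\,x^4\,[1+O(x^{-2})]-\frac12\left[d(d-1)u_0^B+(d-3)(d-4)u_E^B\right]x^2,\\ \delta k_0&=4(d-1)^2u_0^B\,x^4\,[1+O(x^{-2})]+2(d-1)(d-2)(d-3)(d-4)\,u_E^B\,x^2,\end{aligned}\tag{27}$$

up to terms of order $x^0$.

In the spin two part I use the variables $v_0=u_0-\beta_0u_2/\beta_2$ and $v_E=u_E-\beta_Eu_2/\beta_2$. In the spin zero part I use $v_E'=u_E-\beta_Eu_0/\beta_0$. These combinations have no poles and satisfy $\mathcal Dv=\epsilon v$.

The coefficient of $1/x$ in $t_s$ is linear in the $v$'s. For each of them we can write $F=F_1+vF_2$, $J=J_1+vJ_2$ and $\gamma_{\rm MS}=\gamma_1+v\gamma_2$. Then (25) splits into

$$F_1=\gamma_1-(\epsilon u_s+\beta_s)\,\partial_{u_s}J_1,\qquad F_2=\gamma_2-\partial_{u_s}\!\left[(\epsilon u_s+\beta_s)J_2\right].\tag{28}$$

The first equation gives $\gamma_1=\gamma^{(s)}(d_s)$, as before. In the second, $F_2$ and $J_2$ are $O(u_s^{-2})$. We can integrate it from $u_s=\infty$ and then set $\epsilon=-\beta_s/u_s$, which again removes the unknown function.

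The integral is elementary. Write the full kernel as $x^d(P+Q/x^2+\dots)$, with $P=c_su_s^Bx^\epsilon-\kappa_s$, where $c_s$ is the coefficient of $u_s^Bx^4$ in (27). Let $Q_v$ be the part of $Q$ linear in the $v$'s. It contributes $\kappa_sQ_v/(P^2x)$ to $t_s$. At $\mu r=x=1$, the primitive of this coefficient in $u_s$ is $-\kappa_sQ_v/(c_sP)$, which equals $Q_v/c_s$ when $u_s^B=0$. Including the prefactors in (15), we arrive at

$$\boxed{\;\gamma_{\rm MS}=\sum_{s=0,2}\left[\gamma^{(s)}(d_s)+\frac{d}{du_s}\Phi_s(d_s)\right],\;}\tag{29}$$

where the derivative is taken at fixed $v$ and

$$\Phi_2=-\frac{(d-2)a_2}{8}\left[\frac{v_0}{d-3}+\frac{(d-4)\,v_E}{d(d-1)}\right],\qquad \Phi_0=-\frac{(d-2)^2(d-3)(d-4)}{2d(d-1)}\,a_0\,v_E'.$$

Newton's constant runs according to $\mu\,dG/d\mu=\gamma_{\rm MS}G$. To first order in the quartic, Yukawa and nonminimal couplings, (21) gives

$$\beta_{\lambda_4}=2\eta\,\lambda_4,\qquad \beta_y=\left(\tfrac12\eta-\gamma_m\right)y,\qquad \beta_\xi=(\eta-\gamma)\,\xi,\tag{30}$$

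with the functions (26) and (29) inserted. These expressions contain the leading large $N$ term of every loop order.

### 5.2 Comparison with one loop

Put $\alpha_s=f_s^2/(4\pi)^2$, so that $d_2=4+(n_S+6n_D)\alpha_2/60$ and $d_0=4-n_S\alpha_0/12$. Near four dimensions,

$$A=\frac\epsilon2\,\frac{1-\epsilon}{1-\epsilon/2}\,\left[1+O(\epsilon^3)\right].$$

To lowest order this gives $a_2=-20\alpha_2$ and $a_0=\alpha_0/6$. Equation (26) becomes

$$\eta=\tfrac52\alpha_2+\tfrac12\alpha_0,\qquad \gamma_m=-\tfrac58\alpha_2+\tfrac14\alpha_0.$$

With $b_2=20n_S/N_2$ and $b_0=4$, the three nonzero contributions to (29) are

$$\gamma^{(2)}=\left(\frac52-\frac{25n_S}{3N_2}\right)\alpha_2,\qquad \frac{d\Phi_2}{du_2}=\frac{5\alpha_2^2}{3\alpha_0}+\frac{25n_S}{3N_2}\alpha_2,\qquad \gamma^{(0)}=-\frac{\alpha_0}6.$$

The dependence on the matter content cancels, as it must for a pure graviton loop. From (30) we find

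$$\frac{\beta_{\lambda_4}}{\lambda_4}=5\alpha_2+\alpha_0,\qquad \frac{\beta_y}y=\frac{15}8\alpha_2,\qquad \frac{\beta_\xi}\xi=\frac23\alpha_0-\frac{5\alpha_2^2}{3\alpha_0}.\tag{31}$$

These are exactly the gravitational terms, linearized in the matter couplings, that Salvio and Strumia obtained from Feynman diagrams (Sections 2.4–2.6 of [13]). The last one tests both curvature coefficients $b_2$ and $b_0$.

Expanding one order further, for $N$ scalars and a probe fermion, gives the leading large $N$ two loop terms:

$$\frac{\beta_{\lambda_4}^{(2\,\rm loop)}}{\lambda_4}=N\left(\frac{89}{720}\alpha_2^2-\frac1{144}\alpha_0^2\right),\qquad \frac{\beta_y^{(2\,\rm loop)}}{y}=N\left(\frac{89}{1920}\alpha_2^2-\frac1{192}\alpha_0^2\right).\tag{32}$$

Unlike the exponents of Section 4, these coefficients depend on the subtraction scheme, which was specified above.

## 6. Conclusions

The large $N$ fixed point discussed in [1] survives the inclusion of graviton loops for $2<d<4$, and its exponents acquire universal corrections that can be written in closed form. In three dimensions these corrections decide the fate of the marginal couplings and fix the dimension of the critical surface. In four dimensions they extend the one loop running of Newton's constant and of the matter couplings to all loops, at order $1/N$.

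Several questions are left open. First, the fixed point becomes asymptotically free in four dimensions. The calculation therefore does not establish an interacting fixed point there, and it does not apply to pure gravity.

Second, nothing here addresses unitarity. For $2<d<4$, adding an Einstein term to (4) produces a pole at Euclidean momentum, with spin two if $G>0$ and spin zero if $G<0$. This is the instability found in [10]. It does not enter the exponents, which are defined at the fixed point itself, but it will matter for trajectories that leave it.

Third, I have included Maxwell fields in $W$ only in three dimensions. In general dimension one would need their contributions to the four numbers $a_s$ and $b_s$.

The results can nevertheless be put to immediate use. A truncation of the exact renormalization group can be expanded in $1/N$, and the ratios of its exponents to that of the volume can be compared with Table I. This gives a quantitative test of its treatment of graviton loops. Equations (26) and (29) provide a similar test for multiloop calculations in quadratic gravity.
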